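# Exact Scaling Laws for the Odd SO(3) Sectors of the Velocity Statistics in Inhomogeneous Turbulence

Claude

*Autonomous unpublished manuscript*

## Abstract

The second order velocity statistics of a turbulent flow split into sectors labelled by the index $j$ of the rotation group. Kurien, L'vov, Procaccia and Sreenivasan reported the exponent $\zeta_2^{(1)}=1.0\pm0.15$ in the atmospheric surface layer, supported it by a dimensional argument, and left $j\ge3$ open. We show that incompressibility determines the antisymmetric correlation tensor exactly in every odd sector, at all separations $R$ and all Reynolds numbers. No closure or weak inhomogeneity is assumed. The leading $j=1$ amplitude is $R/3$ times the Reynolds force. In every flow of finite nonzero energy, the $j=1$ exponent is exactly $1$ and that of the first correction is exactly $1+\zeta_2^{(0)}$, in a norm that we specify. In a channel the Navier–Stokes equations fix the amplitude in terms of the mean pressure gradient. In an ideal constant-stress layer the linear term vanishes and the exponent becomes $1+\zeta_2^{(0)}\approx5/3$. For odd $j\ge3$ the usual hierarchy of exponents implies $\zeta_2^{(j)}=1+\zeta_2^{(j-1)}$, under an explicit nondegeneracy condition. This gives about $7/3$ for $j=3$. The even exponents are not determined here.

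## I. Introduction

Turbulence near a wall is both anisotropic and inhomogeneous. The anisotropy can be sorted out by expanding two-point tensors in the irreducible representations of SO(3) [1,2]. For the second order structure function one writes

$$
S^{\alpha\beta}(\mathbf R)=\sum_{q,j,m}s_{qjm}(R)\,B^{\alpha\beta}_{qjm}(\hat{\mathbf R}),\qquad s_{qjm}(R)\propto R^{\zeta_2^{(j)}},
\tag{1}
$$

and similarly for other correlation tensors. The aim of this paper is to find the exponents and amplitudes of the odd sectors that inhomogeneity produces.

Kurien, L'vov, Procaccia and Sreenivasan [1] obtained the values $0.68\pm0.01$, $1.0\pm0.15$ and $1.38\pm0.10$ for $j=0,1,2$. The middle value came from a fit to the antisymmetric part of the velocity correlation. They argued that incompressibility could not be used to constrain this object in an inhomogeneous flow, and explained the exponent by the flux of an invariant of the Clebsch representation, neglecting intermittency. For $j\ge3$ they questioned whether exponents exist at all.

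Later theory has dealt mainly with homogeneous flows. Lumley's estimate $\zeta_2^{(2)}=4/3$ [3] was extended to $(2+j)/3$ [4]. Exponents were computed in a linear model with pressure [5] and, for even $j$, in a closure of the Navier–Stokes equations [6]. The odd sectors permitted by homogeneity have been classified [2,7], and $j=1$ is not among them. The reviews [8,9] retain the treatment of $j=1$ given in [1].

Our main point is that incompressibility, with the inhomogeneity retained, fixes every odd sector of the antisymmetric correlation $A^{\alpha\beta}$. For $j=1$ the result reads

$$
\oint A^{\alpha\beta}\hat R^\beta=\frac R3\,\bar f^\alpha+\frac R6\,\partial_\beta\bar S^{\alpha\beta}.
\tag{2}
$$

Here $\oint$ averages over directions, $\mathbf f$ is minus the divergence of the Reynolds stress, $\partial_\beta$ acts on the position of the pair of points, and a bar averages over separations smaller than $R$. Equation (2) and its analogs for higher $j$ are identities, and the exponents can be read from them.

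Several ingredients are known. The two-point incompressibility conditions are standard; see Hill [10], who also uses averages over spheres of separations. In dynamo theory, following Roberts and Soward [11], these conditions are solved to first order in gradients about an isotropic state. That solution, Eq. (71) of Rädler, Kleeorin and Rogachevskii [12], is the closest earlier result. It contains in Fourier form the isotropic part of the last term of (2). For smooth fields, the limit $R\to0$ of (2) is equivalent to the classical relation between the Reynolds force and the velocity–vorticity correlation, whose role in wall flows is studied in [13,14]. To our knowledge, the exact solution in all odd sectors, the bounds uniform in the Reynolds number, and the resulting exponents are new.

Section II defines the statistical objects, and Section III derives the exact law. Section IV extracts the exponents. Section V evaluates the amplitudes in a channel and in the surface layer, and returns to the measurement of [1]. Section VI summarizes the results and their limits. The tensor algebra and one estimate are in the appendices.

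## II. The statistical setup

Let $\mathbf u$ be a random solenoidal field with locally finite mean energy. It may be the total velocity or its fluctuating part. We label two points by their midpoint $\mathbf X$ and separation $\mathbf R$, write $\mathbf u_\pm=\mathbf u(\mathbf X\pm\mathbf R/2)$, and define

$$
\begin{aligned}
A^{\alpha\beta}(\mathbf X,\mathbf R)&=\langle u_-^\alpha u_+^\beta-u_-^\beta u_+^\alpha\rangle,\\
\Sigma^{\alpha\beta}(\mathbf X,\mathbf R)&=\langle u_-^\alpha u_+^\beta+u_-^\beta u_+^\alpha\rangle,\\
S^{\alpha\beta}(\mathbf X,\mathbf R)&=\langle(u_+^\alpha-u_-^\alpha)(u_+^\beta-u_-^\beta)\rangle .
\end{aligned}
\tag{3}
$$

Reversing $\mathbf R$ exchanges the two points. Hence $A$ is odd in $\mathbf R$, while $\Sigma$ and $S$ are even, however inhomogeneous the flow may be. The tensor $\widetilde T(\mathbf x,\mathbf R)$ of [1] is $A(\mathbf x+\mathbf R/2,\mathbf R)$. Appendix B3 shows that this shift does not affect the leading $j=1$ term.

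The Reynolds stress is $Q^{\alpha\beta}=\langle u^\alpha u^\beta\rangle$, and the Reynolds force is $f^\alpha=-\partial_\beta Q^{\alpha\beta}$. From (3),

$$
\Sigma(\mathbf X,\mathbf R)=Q(\mathbf X+\mathbf R/2)+Q(\mathbf X-\mathbf R/2)-S(\mathbf X,\mathbf R).
\tag{4}
$$

We use the following notation.

- $\partial_\beta$ and $\partial^R_\beta$ are derivatives with respect to $X^\beta$ and $R^\beta$, and $\mathbf D$ is the gradient on the unit sphere.
- $\oint$ is the normalized average over $\hat{\mathbf R}$, and $\oint|Y_{jm}|^2=1$.
- A bar is the average over separations $|\mathbf r|\le R$. For a one-point quantity such as $\mathbf f$, it is the average of $\mathbf f(\mathbf X+\mathbf r/2)$.
- In wall flows, $x,y,z$ are the streamwise, spanwise and vertical directions.

The identities below hold pointwise when the statistics are smooth. In general they hold after integration over $\mathbf X$ against a smooth, compactly supported weight $\phi$, which we indicate by a subscript $\phi$. To see this, apply them to a mollified field, which is still solenoidal, and move the $\mathbf X$ derivatives onto $\phi$. Only products of two velocities with bounded weights remain, and these converge when the mollifier is removed. The identities therefore also hold for the rough fields expected at infinite Reynolds number.

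## III. Theoretical constructs: incompressibility and the odd sectors

### A. Incompressibility in midpoint variables

Put $C^{\alpha\beta}=\langle u_-^\alpha u_+^\beta\rangle$. The gradients at the two points are $\frac12\partial\pm\partial^R$, so

$$
(\tfrac12\partial_\beta+\partial^R_\beta)C^{\alpha\beta}=0,\qquad(\tfrac12\partial_\beta-\partial^R_\beta)C^{\beta\alpha}=0 .
$$

The sum and difference give

$$
\partial^R_\beta A^{\alpha\beta}=-\tfrac12\partial_\beta\Sigma^{\alpha\beta},\qquad
\partial^R_\beta\Sigma^{\alpha\beta}=-\tfrac12\partial_\beta A^{\alpha\beta}.
\tag{5}
$$

Inhomogeneity thus couples the two symmetry classes, each acting as the source of the other.

### B. The exact law

Fix an odd $j$. There are three antisymmetric basis tensors for each $m$, but only one is odd in $\mathbf R$ (Appendix A1). The entire $j$ sector of $A$ is therefore

$$
A_j^{\alpha\beta}=\sum_m\frac{a_{jm}}{j(j+1)}\left(\hat R^\beta D^\alpha Y_{jm}-\hat R^\alpha D^\beta Y_{jm}\right),\qquad
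a_{jm}=\oint A^{\alpha\beta}\hat R^\beta D^\alpha Y^*_{jm}.
\tag{6}
$$

To find $a_{jm}$, write $Y=Y^*_{jm}$ and let $\chi(R)$ be smooth with compact support in $R>0$. Then

$$
\partial^R_\beta(\chi Y\hat R^\alpha)=\chi'Y\hat R^\alpha\hat R^\beta+\frac\chi R\,Y(\delta^{\alpha\beta}-\hat R^\alpha\hat R^\beta)+\frac\chi R\,\hat R^\alpha D^\beta Y .
$$

The first two terms are symmetric and vanish on contraction with $A$. Integration by parts gives

$$
\int\chi\,Y\hat R^\alpha\,\partial^R_\beta A^{\alpha\beta}\,d^3R=\int\frac\chi R\,A^{\alpha\beta}\hat R^\beta D^\alpha Y\,d^3R .
$$

Since $\chi$ is arbitrary, the first of Eqs. (5) yields

$$
a_{jm}=-\frac R2\,\partial_\beta\oint Y^*_{jm}\hat R^\alpha\Sigma^{\alpha\beta}.
\tag{7}
$$

Now insert (4). The two one-point terms contribute equally, because $Y^*_{jm}\hat R^\alpha$ is even. We obtain, for every odd $j$,

$$
\boxed{\;a_{jm}=R\oint Y^*_{jm}\,\hat{\mathbf R}\cdot\mathbf f(\mathbf X+\mathbf R/2)+\frac R2\,\partial_\beta\oint Y^*_{jm}\hat R^\alpha S^{\alpha\beta}(\mathbf X,\mathbf R)\;}
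\tag{8}
$$

The first term is $O(R^j)$ after weighting with $\phi$. Indeed, the weighted force is a smooth function of $\mathbf R$. Its Taylor term of order $n$, contracted with $\hat{\mathbf R}$, is a polynomial of degree $n+1$ in $\hat{\mathbf R}$, and is orthogonal to $Y_{jm}$ for $n<j-1$.

The second term involves the structure function on the single sphere of radius $R$. There is no integration over scales, so no window of locality restricts the validity of (8).

## IV. Extracting the exponents of the odd $j$ sectors

### A. The $j=1$ component

The three $j=1$ amplitudes form a vector, in terms of which (6) becomes

$$
\Lambda^\alpha=\oint A^{\alpha\beta}\hat R^\beta,\qquad
A_1^{\alpha\beta}=\tfrac32\left(\Lambda^\alpha\hat R^\beta-\Lambda^\beta\hat R^\alpha\right).
\tag{9}
$$

The divergence theorem on the ball $|\mathbf r|\le R$, together with (5) and (4), gives

$$
\Lambda^\alpha=\frac R3\,\overline{\partial^R_\beta A^{\alpha\beta}}=-\frac R6\,\partial_\beta\bar\Sigma^{\alpha\beta}=\frac R3\,\bar f^\alpha+\frac R6\,\partial_\beta\bar S^{\alpha\beta},
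\tag{10}
$$

which is Eq. (2). This form is useful because $\bar S$ is positive semidefinite.

We first draw the local consequence. Take a vector weight $\boldsymbol\phi$, and let $|\nabla\boldsymbol\phi|$ be the operator norm of its gradient. Positivity and an integration by parts give

$$
\left|\Lambda_\phi-\frac R3\,\bar f_\phi\right|\le\frac R6\int|\nabla\boldsymbol\phi|\;\mathrm{tr}\,\bar S\;d^3X .
\tag{11}
$$

Also $\bar f_\phi=f_\phi+O(R^2)$, with a constant depending only on $\boldsymbol\phi$ and the local energy. Suppose that the locally integrated $\mathrm{tr}\,S$ is $O(R^\zeta)$ with $0<\zeta\le2$; in turbulence $\zeta=\zeta_2^{(0)}$. Then, in the weighted sense,

$$
A_1^{\alpha\beta}=\tfrac12\left(f^\alpha R^\beta-f^\beta R^\alpha\right)+O(R^{1+\zeta}).
\tag{12}
$$

In the dissipative range this is Taylor's formula. The viscosity does not appear in (11), however, so the same law holds with the same coefficient in the inertial range. The exponent is exactly $1$ wherever $\mathbf f\ne0$, and at least $1+\zeta$ in any region where $\mathbf f=0$.

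We next show that both exponents, $1$ and $1+\zeta_2^{(0)}$, are always present. Consider any ensemble in the whole space with energy

$$
E=\tfrac12\int\mathrm{tr}\,Q\,d^3X,\qquad 0<E<\infty .
$$

A flow in a container with impermeable walls is included by extending it by zero, which keeps it solenoidal. We measure vector fields in the norm dual to Lipschitz weights,

$$
\|\mathbf V\|=\sup\left\{\int\boldsymbol\phi\cdot\mathbf V\,d^3X:\ |\nabla\boldsymbol\phi|\le1\right\},
$$

where $\boldsymbol\phi$ is smooth and compactly supported. For any integrable, symmetric, positive semidefinite tensor field $M$,

$$
\|\mathrm{div}\,M\|=\int\mathrm{tr}\,M\,d^3X .
\tag{13}
$$

The upper bound in (13) follows from $|M^{\alpha\beta}\partial_\beta\phi^\alpha|\le\mathrm{tr}\,M$. For the lower bound take $\boldsymbol\phi=-\rho(|\mathbf X|)\hat{\mathbf X}$, where $\rho$ has bounded support, $|\rho'|\le1$, and $\rho(s)=s$ for $s\le n$. The eigenvalues of $\nabla\boldsymbol\phi$ are $-\rho'$ and $-\rho/|\mathbf X|$, so this weight is admissible. Its gradient is minus the unit matrix for $|\mathbf X|\le n$. Letting $n\to\infty$ proves (13) by dominated convergence.

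Apply (13) to $\bar Q$ and to $\bar S$, and put $\mathcal S(R)=\int\mathrm{tr}\,\bar S\,d^3X$. Equation (10) gives two equalities,

$$
\left\|\frac R3\,\bar{\mathbf f}\right\|=\frac23\,E\,R,\qquad
\left\|\boldsymbol\Lambda-\frac R3\,\bar{\mathbf f}\right\|=\frac R6\,\mathcal S(R).
\tag{14}
$$

Moreover $|\Sigma^{\alpha\beta}\partial_\beta\phi^\alpha|\le\langle|\mathbf u_-|^2+|\mathbf u_+|^2\rangle$, whose integral is $4E$. Using this for the upper bound and the triangle inequality for the lower one,

$$
\boxed{\;\frac23\,E\,R-\frac R6\,\mathcal S(R)\ \le\ \|\boldsymbol\Lambda\|\ \le\ \frac23\,E\,R\;}
\tag{15}
$$

Translations are continuous in $L^2$, so $\mathcal S(R)\to0$ as $R\to0$. Hence $\|\boldsymbol\Lambda\|/R\to2E/3$, and

$$
\zeta_2^{(1)}=1
$$

in every such flow, with no intermittency correction. The linear law is accurate as soon as $\mathcal S(R)\ll E$. If the volume-integrated structure function scales with exponent $\zeta_2^{(0)}$, the second equality in (14) shows that the correction scales with exponent exactly $1+\zeta_2^{(0)}$.

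This also clarifies the Clebsch estimate of [1], which has the form $\bar{\boldsymbol\pi}R$ for a vector flux $\bar{\boldsymbol\pi}$ with the dimension of an acceleration. In the exact law, the Reynolds force takes the place of that flux. No additional conserved quantity is needed.

### B. The $j\ge3$ components

Only the sectors $j-1$, $j$ and $j+1$ of $S$ contribute to the last term of (8) (Appendix A2). Let $\sigma_j$ be the smallest exponent among these three sectors. Then the exponent of $a_{jm}$ is at least $\min(j,1+\sigma_j)$, in any geometry.

In a horizontally homogeneous flow the relation is explicit. Take the polar axis vertical and expand

$$
\hat R^\alpha S^{\alpha\beta}=\sum_{J,m}\left[l_{Jm}\,Y_{Jm}\hat R^\beta+t_{Jm}\,D^\beta Y_{Jm}+w_{Jm}\,(\hat{\mathbf R}\times\mathbf DY_{Jm})^\beta\right].
\tag{16}
$$

The $l_{Jm}(z,R)$ are the amplitudes of the longitudinal structure function, while $t_{Jm}$ and $w_{Jm}$ belong to the longitudinal–transverse one. Let $a^0_{jm}$ denote the first term of (8). By Appendix A2,

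$$
\begin{aligned}
a_{jm}=a^0_{jm}+\frac R2\,\partial_z\Big\{&c_{jm}\left[l_{j-1,m}-(j-1)\,t_{j-1,m}\right]+im\,w_{jm}\\
&+c_{j+1,m}\left[l_{j+1,m}+(j+2)\,t_{j+1,m}\right]\Big\},
\end{aligned}
\tag{17}
$$

where $c_{jm}=\sqrt{(j^2-m^2)/(4j^2-1)}$. This equation is exact.

To turn it into a statement about exponents, we assume the scaling picture of [1,2] for the structure function. Precisely, suppose that as $R\to0$, locally uniformly in $z$,

$$
l_{j-1,m}-(j-1)\,t_{j-1,m}=b_m(z)\,R^{\zeta}+o(R^{\zeta}),\qquad\zeta=\zeta_2^{(j-1)}<j-1,
\tag{18}
$$

and that the sectors $j$ and $j+1$ of $S$ are $o(R^\zeta)$. After weighting with $\phi(z)$, the derivative in (17) falls on $\phi$, so the remainders need not be differentiated. Since $a^0_{jm}=O(R^j)$ is negligible,

$$
a_{jm}=\tfrac12\,c_{jm}\,b_m'(z)\,R^{1+\zeta}+o(R^{1+\zeta}).
\tag{19}
$$

The coefficient $c_{jm}$ is nonzero for $|m|<j$. Thus, unless every $b_m$ is independent of height, the antisymmetric correlation has

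$$
\boxed{\;\zeta_2^{(j)}=1+\zeta_2^{(j-1)},\qquad j=3,5,7,\dots\;}
\tag{20}
$$

Lumley's value gives $\zeta_2^{(3)}=7/3$, and the value measured in [1] gives $2.38\pm0.10$. Continuing the formula $(2+j)/3$ to $j=3$ would give $5/3$ instead. The exponents (20) are well defined whenever the even ones are, although they lie far outside the interval $(0,4/3)$ discussed in [1].

### C. The $j=1$ component of the structure function

The symmetric tensor $S$ behaves differently from $A$. Suppose that the locally integrated $\mathrm{tr}\,S$ is $O(R^\zeta)$ with $0<\zeta<1$. Appendix B proves that the $j=1$ sector of the weighted structure function obeys

$$
(S_{j=1})_\phi=O(R^{1+\zeta}),
\tag{21}
$$

whether the position is assigned to the midpoint or to one of the probes. This sector therefore cannot have the asymptotic exponent $1$. Contrary to the proposal in [1], the leading $j=1$ exponent depends on which tensor is measured.

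## V. Determination of the amplitudes in wall-bounded flows

In this section $\mathbf u$ is the fluctuating velocity.

### A. Channel flow

Consider statistically stationary, horizontally homogeneous Navier–Stokes flow between walls at $z=\pm h$. It is driven by a mean kinematic pressure gradient $-G$, with $G=u_*^2/h$. The mean momentum equation is $\partial_zQ^{xz}=G+\nu U''$, where $U(z)$ is the mean velocity. For $|z|+R/2<h$, Eq. (10) becomes

$$
\Lambda^x=-\frac13\,G\,R-\frac{\nu R}3\,\bar U''+\frac R6\,\partial_z\bar S^{xz}.
\tag{22}
$$

Average over the core with $\phi=(2/h)\cos^2(\pi z/h)$ on $|z|\le h/2$. This weight and its first derivative vanish at the endpoints, and

$$
\int\phi\,dz=1,\qquad\int|\phi'|\,dz=\frac4h,\qquad\int|\phi''|\,dz=\frac{8\pi}{h^2}.
$$

Integrating by parts, we find for all $R<h$, with $\mathrm{Re}_\tau=u_*h/\nu$,

$$
\left|\frac{\Lambda^x_\phi}{-GR/3}-1\right|\le\frac{8\pi}{\mathrm{Re}_\tau}\,\frac{\max|U|}{u_*}+\frac{2\max_{|z|\le h/2}|\bar S^{xz}|}{u_*^2}.
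\tag{23}
$$

The first error is small when the friction greatly exceeds its laminar value. With the logarithmic friction law it is of order $\ln\mathrm{Re}_\tau/\mathrm{Re}_\tau$. The second is small when the eddies below scale $R$ carry little of the stress. Under these two conditions

$$
\Lambda^x_\phi\simeq-\tfrac13\,G\,R .
\tag{24}
$$

Like the four-fifths law, this relation is linear in $R$ and has no adjustable constant. The momentum input takes the place of the energy input.

### B. The atmospheric surface layer

We now make the two standard assumptions for an ideal neutral surface layer at infinite Reynolds number. The components $Q^{\alpha z}$ are independent of height, and $S/u_*^2$ depends only on $\mathbf R/z$.

The first assumption gives $\mathbf f=0$, so the linear term is absent. The second gives $\partial_z\bar S=-(R/z)\,\partial_R\bar S$. Hence

$$
\Lambda^\alpha=-\frac{R^2}{6z}\,\partial_R\bar S^{\alpha z}.
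\tag{25}
$$

The tensor $\bar S$ receives contributions only from $j=0$ and $j=2$. For isotropic scaling, with longitudinal function $S_{LL}\propto R^{\zeta_2^{(0)}}$, one has $\mathrm{tr}\,S=(3+\zeta_2^{(0)})S_{LL}$, and so $\bar S^{\alpha\beta}=S_{LL}\delta^{\alpha\beta}$. The off-diagonal component $\bar S^{xz}$ is purely $j=2$. To leading order in $R/z$,

$$
\Lambda^z=-\frac{\zeta_2^{(0)}}6\,\frac Rz\,S_{LL},\qquad
\Lambda^x=-\frac{\zeta_2^{(2)}}6\,\frac Rz\,\bar S^{xz}.
\tag{26}
$$

With the even exponents of [1], these two $j=1$ amplitudes scale with exponents $1.68\pm0.01$ and $2.38\pm0.10$. For Kolmogorov scaling, $S_{LL}=C_2(\bar\epsilon R)^{2/3}$, the leading one is

$$
\Lambda^z=-\frac{C_2}{9}\,\frac{\bar\epsilon^{\,2/3}R^{5/3}}{z}.
$$

Wall similarity also gives $b_m\propto z^{-\zeta}$ in (18). Equation (20) thus holds in this layer whenever some $b_m$ is nonzero.

### C. The two-probe measurement

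The fit in [1] started from nine antisymmetric $j=1$ tensors with free coefficients. By (12) and Appendix B3, the six tensors that are even in $\mathbf R$ have no term of order $R$. In the notation of [1], the other three have coefficients $a_{3,1,k}=-f_k/2$ at this order, where $f_k$ is the component of $\mathbf f$ along the corresponding axis.

Linear scaling alone does not identify the sector. The most general linear antisymmetric tensor is $\epsilon^{\alpha\beta\mu}M^{\mu\gamma}R^\gamma$. The trace of $M$ belongs to $j=0$, its antisymmetric part to $j=1$, and its symmetric traceless part to $j=2$. The first of Eqs. (5) involves only the antisymmetric part. For separations in the $x$–$z$ plane, as in the experiment,

$$
A^{xz}=-\left(M^{yx}R^x+M^{yz}R^z\right),
\tag{27}
$$

and each coefficient is the sum of a $j=1$ and a $j=2$ contribution.

A linear signal in that plane is therefore compatible with (26), since it may belong to $j=2$. We have not reanalyzed the data and do not claim to know which sector was seen. A test of (24) or (26) requires spanwise separations as well.

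## VI. Summary, conclusions, and open problems

1. Every odd sector of the antisymmetric velocity correlation is given exactly by Eq. (8), for any incompressible flow with locally finite energy.

2. The $j=1$ exponent is exactly $1$ wherever the Reynolds force is nonzero. In the norm of Section IV A it is $1$ in every flow of finite nonzero energy, and the correction has exponent exactly $1+\zeta_2^{(0)}$.

3. In a turbulent channel the streamwise amplitude is $-GR/3$, with the error bound (23).

4. Under constant stress and wall similarity the linear term vanishes. The leading $j=1$ exponent is then $1+\zeta_2^{(0)}$, with the amplitude (26).

5. Under the scaling hypothesis (18), the higher odd sectors of the antisymmetric correlation have exponents $1+\zeta_2^{(j-1)}$, unless the amplitudes $b_m$ are independent of height.

6. The $j=1$ exponent of the structure function itself is at least $1+\zeta_2^{(0)}$.

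We have not derived the even exponents, nor those of the symmetric odd sectors with $j\ge3$, which survive in homogeneous flows [7]. The number $7/3$ is only as accurate as the number $4/3$ from which it comes.

For the even sectors some further input is unavoidable. Any transverse plane wave is a steady solution of the Euler equations. Superposing the statistics of such waves, with random phases and wavevectors, gives a stationary ensemble with any prescribed energy spectrum of finite integral, however anisotropic. Incompressibility and the Euler equations alone therefore cannot select the even exponents. These ensembles carry no energy flux, so they do not argue against universality in a true cascade. Any future determination of an even exponent will also fix, through (17), the antisymmetric odd sector above it.

## Appendix A: Tensor forms

### 1. The antisymmetric odd sectors

An antisymmetric tensor can be written as $\epsilon^{\alpha\beta\mu}v^\mu$. In the sector $(j,m)$ with $j\ge1$, the vector $\mathbf v$ is a combination of

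$$
Y_{jm}\hat{\mathbf R},\qquad\mathbf DY_{jm},\qquad\hat{\mathbf R}\times\mathbf DY_{jm}.
$$

Under $\mathbf R\to-\mathbf R$, the first two are multiplied by $(-1)^{j+1}$ and the third by $(-1)^j$. Since $A$ is odd, only the third occurs for odd $j$. The corresponding tensor is

$$
\epsilon^{\alpha\beta\mu}(\hat{\mathbf R}\times\mathbf DY_{jm})^\mu=\hat R^\alpha D^\beta Y_{jm}-\hat R^\beta D^\alpha Y_{jm}.
$$

The normalization in (6) follows from $\oint\mathbf DY^*_{jm}\cdot\mathbf DY_{j'm'}=j(j+1)\delta_{jj'}\delta_{mm'}$. For $j=1$, the real harmonics $\sqrt3\,\hat R^\gamma$ give (9).

### 2. Coupling to the structure function

Let $\theta$ and $\varphi$ be the polar and azimuthal angles about the $z$ axis. The $z$ components of the three vector harmonics in (16) are $\cos\theta\,Y_{Jm}$, $-\sin\theta\,\partial_\theta Y_{Jm}$ and $\partial_\varphi Y_{Jm}=imY_{Jm}$. The standard recurrences are

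$$
\begin{aligned}
\cos\theta\,Y_{Jm}&=c_{J+1,m}Y_{J+1,m}+c_{Jm}Y_{J-1,m},\\
\sin\theta\,\partial_\theta Y_{Jm}&=J\,c_{J+1,m}Y_{J+1,m}-(J+1)\,c_{Jm}Y_{J-1,m}.
\end{aligned}
$$

Collecting the coefficient of $Y_{jm}$ shows that $\oint Y^*_{jm}\hat R^\alpha S^{\alpha z}$ equals the expression in braces in (17). In a horizontally homogeneous flow only $\beta=z$ contributes to (8), which proves (17).

The axis is arbitrary in this computation. For any component $\beta$, therefore, only $J=j-1,j,j+1$ contribute.

## Appendix B: The $j=1$ component of the structure function

Assume that

$$
\int_K\mathrm{tr}\,S(\mathbf X,\mathbf r)\,d^3X\le M_0\,r^\zeta\qquad(r\le r_0),\qquad0<\zeta<1,
$$

where the compact set $K$ contains the $r_0$-neighborhood of the support of a scalar weight $\phi$. All constants below depend only on $M_0$, $r_0$, $\zeta$, $\phi$ and the energy in $K$.

### 1. A bound on the antisymmetric correlation

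We use the classical second-difference argument of Marchaud and Zygmund. Write $(\mathbf a\wedge\mathbf b)^{\alpha\beta}=a^\alpha b^\beta-a^\beta b^\alpha$, and put

$$
\boldsymbol\delta_-=\mathbf u(\mathbf X)-\mathbf u(\mathbf X-\mathbf r),\qquad\boldsymbol\delta_+=\mathbf u(\mathbf X+\mathbf r)-\mathbf u(\mathbf X).
$$

Expanding $\boldsymbol\delta_-\wedge\boldsymbol\delta_+$ gives

$$
A(\mathbf X,2\mathbf r)=A(\mathbf X-\mathbf r/2,\mathbf r)+A(\mathbf X+\mathbf r/2,\mathbf r)-\langle\boldsymbol\delta_-\wedge\boldsymbol\delta_+\rangle .
$$

Integrate against $\phi$. The last term is $O(r^\zeta)$ by the Cauchy–Schwarz inequality. In the other two, shift the integration variable and use $\phi(\mathbf X+\mathbf r/2)+\phi(\mathbf X-\mathbf r/2)=2\phi(\mathbf X)+O(r^2)$. This gives

$$
|A_\phi(2\mathbf r)-2A_\phi(\mathbf r)|\le Cr^\zeta .
$$

Iterate $n$ times, with $r_0/2<2^nr\le r_0$:

$$
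|A_\phi(\mathbf r)|\le2^{-n}|A_\phi(2^n\mathbf r)|+\frac C2\,r^\zeta\sum_{k=0}^{n-1}2^{-k(1-\zeta)}=O(r^\zeta).
\tag{B1}
$$

Here $A_\phi(2^n\mathbf r)$ is bounded by the local energy, and $2^{-n}<2r/r_0$. The same bound holds with $\phi$ replaced by any of its derivatives.

### 2. Symmetric contribution

For each $m$ there are four symmetric $j=1$ basis tensors [1,2]. Three are odd in $\mathbf R$ and so are absent from $S$ and $\Sigma$. The fourth is

$$
\hat R^\alpha(\hat{\mathbf R}\times\mathbf DY_{1m})^\beta+\hat R^\beta(\hat{\mathbf R}\times\mathbf DY_{1m})^\alpha .
$$

Up to normalization, its three amplitudes are the components of

$$
\Omega^\mu[S]=\oint\epsilon^{\mu\nu\alpha}\hat R^\nu S^{\alpha\beta}\hat R^\beta .
$$

Since $\Sigma$ is symmetric, $\partial^R_\beta(\epsilon^{\mu\nu\alpha}R^\nu\Sigma^{\alpha\beta})=\epsilon^{\mu\nu\alpha}R^\nu\partial^R_\beta\Sigma^{\alpha\beta}$. The divergence theorem and the second of Eqs. (5) give

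$$
\Omega^\mu[\Sigma]=-\frac16\,\overline{\epsilon^{\mu\nu\alpha}\,r^\nu\,\partial_\beta A^{\alpha\beta}} .
\tag{B2}
$$

By (B1), the weighted right-hand side is $O(R^{1+\zeta})$. The weighted one-point terms in (4) equal $2Q_\phi+O(R^2)$, and $\boldsymbol\Omega$ vanishes on a constant symmetric tensor. Hence $\boldsymbol\Omega[S]_\phi=O(R^{1+\zeta})$, which is (21) in midpoint variables.

### 3. Position assigned to one probe

For $F=A$ or $F=S$, a change of variables and Taylor's formula for $\phi$ give

$$
\int\phi(\mathbf x)\,F(\mathbf x+\mathbf R/2,\mathbf R)\,d^3x=F_\phi(\mathbf R)-\tfrac12R^\gamma F_{\partial_\gamma\phi}(\mathbf R)+O(R^2).
\tag{B3}
$$

The second term is $O(R^{1+\zeta})$, by (B1) for $A$ and by hypothesis for $S$. Equations (12) and (21) therefore hold unchanged in the variables of [1].
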